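# Singular functions from a five-coloured line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Martínez and Szakács that, for an ample groupoid $\mathcal G$, the singular functions in $\mathcal C_c(\mathcal G)$ need not be dense in the singular ideal of $C^*_{\rm red}(\mathcal G)$. Our groupoid comes from five involutions of the integers. Its singular ideal is non-zero, yet meets $\mathcal C_c(\mathcal G)$ trivially. The same involutions yield a minimal and effective example. We also shorten the proof for bundles of groups.

## 1. Introduction

The reduced $C^*$-algebra of a non-Hausdorff étale groupoid $\mathcal G$ may contain non-zero elements which, viewed as functions on $\mathcal G$, vanish on a dense set. The elements vanishing on a dense set form the *singular ideal* $J$, which obstructs simplicity even when $\mathcal G$ is minimal and effective [2]. Its algebraic part $J_{\rm alg}=J\cap\mathcal C_c(\mathcal G)$ is much easier to compute, so one would like to know how much of $J$ it sees. Two questions, going back to [2], make this precise.

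- **Q1.** Can $J$ be non-zero when $J_{\rm alg}=0$?
- **Q2.** Can $J_{\rm alg}$ fail to be dense in $J$?

There are many classes of groupoids in which this does not happen. Brix, Gonzales, Hume and Li [1] ruled out the behaviour in Q1 under a finiteness assumption. Hume [8] reduced Q1 to quasi-regular representations of isotropy groups, and recently characterized the vanishing of $J$ when these groups are amenable [9]. Gonzales and Hume [6] proved density for several classes of amenable groupoids.

The first examples for Q2 are due to Martínez and Szakács [11], who constructed a bundle of groups and a minimal and effective groupoid. Their proof averages bisections, using a theorem of Thom on spectral radii, to place the indicator of a non-compact open set in $C^*_{\rm red}(\mathcal G)$. It then builds a singular element from this indicator and bounds its distance to $J_{\rm alg}$. A second argument for the bundle, through the isotropy fibres computed in [8], is indicated in [6, Section 3]. All these examples have $J_{\rm alg}\ne0$, and Q1 is recorded as open in [6, 11].

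We prove the theorem of [11] in a stronger form, which also answers Q1.

**Main Theorem.** *There exist second countable ample groupoids $\mathcal G$ such that $J\neq0$ and $J\cap\mathcal C_c(\mathcal G)=0$. In particular, neither $J\cap\mathcal C_c(\mathcal G)$ nor the intersection of $J$ with the Steinberg algebra is dense in $J$. Moreover, $\mathcal G$ can be chosen minimal and effective.*

The stronger form is easier to prove, because there is nothing to approximate. That $J\ne0$ comes down to the inequality $2<3$, and that $J_{\rm alg}=0$ follows by looking at a longest word. The only analytic input is that injective $*$-homomorphisms of $C^*$-algebras are isometric.

Sections 3 and 4 contain the whole proof of the existence statement, and Section 5 adapts it to the minimal and effective case. Section 6, which the Main Theorem does not need, gives a short treatment of the bundles of groups of [11]. All our examples have non-amenable isotropy, so Q2 for amenable groupoids is untouched. We do not consider the separate result of [11] on the Baum–Connes map.

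Two ingredients are borrowed. Letting a free product of groups of order two act on an edge-coloured line is an idea that goes back to van Douwen [3]; see Elek and Monod [4]. Attaching a group at infinity to a discrete groupoid is in the spirit of Higson, Lafforgue and Skandalis [7] and of [8, Section 6].

## 2. Preliminaries

Throughout, "almost all" means "all but finitely many".

### 2.1. Groupoids of germs

Let $X$ be a compact, metrizable, totally disconnected space. Let $S$ be a countable set of homeomorphisms between clopen subsets of $X$, which contains the identity and is closed under composition and inversion. The *germ* $[t,x]$ of $t\in S$ at $x\in\operatorname{dom}t$ is the class of $(t,x)$, where $(t,x)$ and $(t',x)$ are identified if $t$ and $t'$ agree near $x$.

The germs form a groupoid $\mathcal G$ with unit space $X$, where
$$s([t,x])=x,\qquad r([t,x])=tx,\qquad [t',tx][t,x]=[t't,x].$$
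The sets $(t,V)=\{[t,x]:x\in V\}$, for $V\subseteq\operatorname{dom}t$ open, are a basis for a topology making $\mathcal G$ second countable and ample. The compact open bisections $U_t=(t,\operatorname{dom}t)$ cover $\mathcal G$.

The groupoid $\mathcal G$ is always *effective*, that is, the interior of its isotropy is $X$. Indeed, if $(t,V)$ consists of isotropy, then $t$ is the identity on $V$. It is *minimal* if every orbit is dense.

### 2.2. Algebras associated to groupoids

Let $\mathcal G$ be an ample groupoid with compact Hausdorff unit space $X$. The convolution algebra $\mathcal C_c(\mathcal G)$ is spanned by the compactly supported continuous functions on open bisections, extended by zero. It contains the *Steinberg algebra*, which is the span of the indicators $\chi_U$ of compact open bisections.

If $\{U_t\}$ is a cover of $\mathcal G$ by compact open bisections, a partition of unity (see [5, Proposition 3.10]) lets us write any $f\in\mathcal C_c(\mathcal G)$ as
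$$f(\gamma)=\sum_{t\,:\,\gamma\in U_t}f_t(s(\gamma)),\qquad f_t\in C(s(U_t)),\quad f_t=0\text{ for almost all }t. \tag{2.1}$$

For $x\in X$ put $\mathcal Gx=s^{-1}(x)$. The regular representation $\lambda_x$ on $\ell^2(\mathcal Gx)$ is given by
$$\lambda_x(f)\delta_\gamma=\sum_{s(\alpha)=r(\gamma)}f(\alpha)\,\delta_{\alpha\gamma},$$
and $C^*_{\rm red}(\mathcal G)$ is the completion of $\mathcal C_c(\mathcal G)$ in the norm $\|f\|=\sup_x\|\lambda_x(f)\|$. Each $a\in C^*_{\rm red}(\mathcal G)$ is viewed as a function on $\mathcal G$ by
$$a(\gamma)=\langle\lambda_{s(\gamma)}(a)\delta_{s(\gamma)},\delta_\gamma\rangle,\qquad\text{so that}\qquad |a(\gamma)|\le\|a\|. \tag{2.2}$$
We call $a$ *singular* if it vanishes on a dense subset of $\mathcal G$. The set of singular elements is $J$, and $J_{\rm alg}=J\cap\mathcal C_c(\mathcal G)$.

## 3. The strategy

**Step 1: colouring the line.** Let
$$\Gamma=\langle\sigma_1,\dots,\sigma_5\mid\sigma_1^2=\dots=\sigma_5^2=1\rangle,$$
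and write $|g|$ for the word length of $g\in\Gamma$.

Colour the edges $\{n,n+1\}$ of $\mathbb Z$ with the colours $1,\dots,5$ so that adjacent edges have different colours, and so that every finite sequence of colours with no two consecutive terms equal occurs infinitely often, read from left to right. To do this, write the sequences one after another along the positive half-line, each infinitely many times, with one suitably coloured edge between successive ones. On the negative half-line, alternate two colours.

Let $\sigma_i$ swap the endpoints of every edge of colour $i$ and fix all other integers. This defines a transitive action of $\Gamma$ on $\mathbb Z$. Each integer meets exactly two colours, so
$$\text{the list }\sigma_1n,\dots,\sigma_5n\text{ consists of }n-1,\ n+1\text{ and three copies of }n. \tag{3.1}$$

**Lemma 3.1.** *For each $g\in\Gamma$ there are infinitely many $n\in\mathbb Z$ such that $hn\ne gn$ for all $h\neq g$ with $|h|\le|g|$. In particular, distinct elements of $\Gamma$ disagree at infinitely many integers.*

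*Proof.* Let $g=\sigma_{i_k}\cdots\sigma_{i_1}$ be reduced. For infinitely many $n$, the edges from $n$ to $n+k$ have colours $i_1,\dots,i_k$, and then $gn=n+k$. Each generator moves a point by at most one. So a word of length at most $k$ that takes $n$ to $n+k$ must cross these $k$ edges in order, and hence spells $g$. $\square$

**Step 2: a gap in norm.** The following observation produces singular elements.

**Lemma 3.2.** *Let $\mathcal G$ be as in Section 2.2 and let $D\subseteq X$ be dense. If $\sup_{x\in D}\|\lambda_x(a)\|<\|a\|$ for some $a\in C^*_{\rm red}(\mathcal G)$, then $J\ne0$.*

*Proof.* The $*$-homomorphism $\bigoplus_{x\in D}\lambda_x$ is not isometric, so its kernel is non-zero. By (2.2), every element of the kernel vanishes on $s^{-1}(D)$, which is dense because $s$ is open. $\square$

In Sections 4 and 5 we apply this to
$$a=\chi_{U_{\sigma_1}}+\dots+\chi_{U_{\sigma_5}}-3\chi_{U_1}. \tag{3.2}$$

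**Step 3: the longest word.** The next lemma excludes algebraic singular functions. Here $\mathbb Z\cup\{\infty\}$ is the one-point compactification of $\mathbb Z$.

**Lemma 3.3.** *Let $c_h\in C(\mathbb Z\cup\{\infty\})$, $h\in\Gamma$, be almost all zero. Suppose that, for each $g\in\Gamma$,*
$$\sum_{h\,:\,hn=gn}c_h(n)=0\quad\text{for almost all }n\in\mathbb Z.$$
*Then $c_g(\infty)=0$ for all $g\in\Gamma$.*

*Proof.* Otherwise, choose $g$ of maximal length with $c_g(\infty)\ne0$. By Lemma 3.1, there are infinitely many $n$ for which
$$|c_g(n)|\le\sum_{|h|>|g|}|c_h(n)|.$$
As $n\to\infty$ along these, the left side tends to $|c_g(\infty)|>0$ and the right side tends to $0$, a contradiction. $\square$

## 4. First example: a convergent sequence

### 4.1. Description of the groupoid

Let $\Gamma$ act on $X=\mathbb Z\cup\{\infty\}$, fixing $\infty$, and let $\mathcal G$ be the groupoid of germs. For $n\in\mathbb Z$, the germ $[g,n]$ is an isolated point of $\mathcal G$, and $[g,n]=[h,n]$ exactly when $gn=hn$. The germs $[g,\infty]$, $g\in\Gamma$, are pairwise distinct by Lemma 3.1. Thus $\mathcal G$ is the pair groupoid $\mathbb Z\times\mathbb Z$ with a copy of $\Gamma$ attached at infinity.

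**Theorem 4.1.** *For this groupoid, $J\ne0$ and $J_{\rm alg}=0$.*

### 4.2. Showing that $J\ne0$

Let $a$ be as in (3.2). For $n\in\mathbb Z$, the range map identifies $\mathcal Gn$ with $\mathbb Z$, and (3.1) gives
$$\lambda_n(a)\delta_m=\delta_{m-1}+\delta_{m+1}.$$
Hence $\|\lambda_n(a)\|\le2$. On the other hand, the unit $\infty$ lies in no $U_{\sigma_i}$, so $a(\infty)=-3$ and $\|a\|\ge3$. Lemma 3.2 with $D=\mathbb Z$ gives $J\neq0$.

### 4.3. Showing that $J_{\rm alg}=0$

Let $f\in J_{\rm alg}$, written as in (2.1). A singular function vanishes at isolated points, so
$$0=f([g,n])=\sum_{h\,:\,hn=gn}f_h(n)\qquad(g\in\Gamma,\ n\in\mathbb Z).$$
By Lemma 3.3, also $f([g,\infty])=f_g(\infty)=0$ for all $g$. Thus $f=0$. This proves Theorem 4.1, and with it all but the last sentence of the Main Theorem. $\square$

## 5. Second example: a minimal and effective groupoid

As in [11], we use a self-similar action on an infinite alphabet. Ours only changes the first letter of a word.

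### 5.1. Description of the groupoid

Let $X$ be the set of finite and right-infinite words in the alphabet $\mathbb Z$, and let $\epsilon$ be the empty word. For a finite word $u$, let $D(u)$ be the set of words with prefix $u$. The sets $D(u)$ and their complements generate a compact, metrizable, totally disconnected topology on $X$.

A neighbourhood basis at an infinite word is given by the sets $D(u)$ containing it. At a finite word $u$, one is given by the sets $D(u)\setminus\bigcup_{n\in F}D(un)$ with $F\subseteq\mathbb Z$ finite. In particular, every non-empty open set contains some $D(u)$, so the finite words and the infinite words are both dense.

Let $\Gamma$ act on $X$ by $g\epsilon=\epsilon$ and $g(nw)=(gn)w$. Let $p_u\colon X\to D(u)$ be the homeomorphism $w\mapsto uw$. For letters $m,n$ we have $gp_n=p_{gn}$, and $p_m^{-1}p_n$ is the identity if $m=n$ and empty otherwise. Hence the maps
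$$p_u\,g\,p_v^{-1}\colon D(v)\to D(u)\qquad(u,v\text{ finite words},\ g\in\Gamma),$$
together with the empty map, form a set $S$ closed under composition and inversion. We will use that, for a non-empty finite word $w$,
$$p_u\,g\,p_v^{-1}=p_{u\,g(w)}\,p_{vw}^{-1}\quad\text{on }D(vw). \tag{5.1}$$

Let $\mathcal G$ be the groupoid of germs of $S$. It is effective, and it is minimal because the orbit of $x$ contains $ux\in D(u)$ for every $u$. By Lemma 3.1, the germs $[g,\epsilon]$, $g\in\Gamma$, are pairwise distinct.

**Theorem 5.1.** *For this minimal and effective groupoid, $J\ne0$ and $J_{\rm alg}=0$.*

### 5.2. Showing that $J\neq0$

Let $a$ be as in (3.2). As before, $a(\epsilon)=-3$.

Let $\tau$ be the homeomorphism of $X\setminus\{\epsilon\}$ that adds $1$ to the first letter. It equals $p_{n+1}p_n^{-1}$ on $D(n)$, so its germs lie in $\mathcal G$. By (3.1), for $y\ne\epsilon$ the list $[\sigma_1,y],\dots,[\sigma_5,y]$ consists of $[\tau,y]$, $[\tau^{-1},y]$ and three copies of the unit $y$.

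If $x$ is an infinite word, then so is the range of every arrow in $\mathcal Gx$. Therefore $W\delta_\gamma=\delta_{[\tau,r(\gamma)]\gamma}$ defines a unitary on $\ell^2(\mathcal Gx)$, and $\lambda_x(a)=W+W^{-1}$ has norm at most $2$. Lemma 3.2, with $D$ the set of infinite words, gives $J\ne0$.

### 5.3. Showing that $J_{\rm alg}=0$

It suffices to combine the following two lemmas.

**Lemma 5.2.** *Every $f\in\mathcal C_c(\mathcal G)$ is continuous at each arrow whose source is an infinite word. In particular, every $f\in J_{\rm alg}$ vanishes at these arrows.*

*Proof.* Let $x$ be infinite and $[t,x]\in\mathcal G$. By (2.1), it suffices to show that each $U_{t'}$ contains or misses a whole neighbourhood of $[t,x]$. This is clear if $x$ is outside the clopen set $\operatorname{dom}t'$.

Otherwise, by (5.1), there is a prefix $w$ of $x$ such that $t$ and $t'$ restrict on $D(w)$ to maps $wz\mapsto uz$ and $wz\mapsto u'z$. If $u=u'$, then $(t,D(w))\subseteq U_{t'}$. If $u\ne u'$, the two maps differ at every finite word in $D(w)$. These words are dense in $D(w)$, so $(t,D(w))$ misses $U_{t'}$. $\square$

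**Lemma 5.3.** *If $f\in\mathcal C_c(\mathcal G)$ vanishes at every arrow whose source is an infinite word, then $f=0$.*

*Proof.* By (5.1), each remaining arrow has the form $[p_ugp_v^{-1},v]$. The function $\chi_{U_{p_u}}^**f*\chi_{U_{p_v}}\in\mathcal C_c(\mathcal G)$ is given by
$$\eta\mapsto f\big([p_u,r(\eta)]\,\eta\,[p_v,s(\eta)]^{-1}\big).$$
It satisfies the same hypothesis as $f$, and its value at $[g,\epsilon]$ is $f([p_ugp_v^{-1},v])$. So it is enough to prove that $f([g,\epsilon])=0$ for all $g\in\Gamma$.

Write $f$ as in (2.1), and let $y_n$ be the infinite word $n000\cdots$. Then $y_n\to\epsilon$ as $|n|\to\infty$. If $t\in S\setminus\Gamma$, then the domain or the range of $t$ lies in a single set $D(m)$ with $m\in\mathbb Z$. So, for fixed $g$, the bisection $U_t$ does not contain $[g,\epsilon]$, and it contains $[g,y_n]$ for at most one $n$. Hence $f([g,\epsilon])=f_g(\epsilon)$, and
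$$0=f([g,y_n])=\sum_{h\in\Gamma\,:\,hn=gn}f_h(y_n)\quad\text{for almost all }n.$$
Lemma 3.3, applied to $c_h(n)=f_h(y_n)$ and $c_h(\infty)=f_h(\epsilon)$, gives $f_g(\epsilon)=0$. $\square$

This completes the proof of Theorem 5.1 and of the Main Theorem.

**Remark 5.4.** By [2], the Steinberg algebra of a second countable, minimal and effective ample groupoid is simple if it contains no non-zero singular function. So the groupoid above has a simple complex Steinberg algebra. Its reduced $C^*$-algebra is not simple, since $J$ is a non-zero proper ideal.

## 6. Third example: a bundle of groups

The groupoid in this section is that of [11, Section 4], which is the case $K=\mathbb Z_2\times H$ below. Only the proof differs. One application of functional calculus replaces the averaging, and the last step is a direct form of the observation in [6, Section 3]. We use Kesten's theorem [10]: a group generated by a finite symmetric set $E$ is amenable if and only if $\sum_{g\in E}g$ has norm $|E|$ in the regular representation.

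Let $K$ be a countable non-amenable group with a subgroup $K_0$ of index two. Let $T$ be the compact space consisting of a sequence $(x_j)$, its limit $y$, and one more isolated point $z$. Let $X=(\mathbb N\times T)\cup\{\infty\}$ be the one-point compactification, and write $x_{ij},y_i,z_i$ for the points of $\{i\}\times T$. Put
$$N_{x_{ij}}=K,\qquad N_{y_i}=K_0,\qquad N_{z_i}=N_\infty=\{1\}.$$
For each $g\in K$, the set $\{u\in X:g\in N_u\}$ is open. Hence $\mathcal G=\bigsqcup_{u\in X}K/N_u$ is an ample bundle of groups, with basic open sets $\{(gN_u,u):u\in V\}$ for $g\in K$ and $V\subseteq X$ open. Taking $V=X$ gives compact open bisections $U_g$ that cover $\mathcal G$.

**Theorem 6.1** (Martínez–Szakács)**.** *For this bundle, $J_{\rm alg}$ is not dense in $J$.*

*Proof.* The set $K\setminus K_0$ generates $K$, so some finite symmetric $E\subseteq K\setminus K_0$ generates a non-amenable subgroup. Consider the self-adjoint contraction
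$$c=\frac1{|E|}\sum_{g\in E}\chi_{U_g}.$$
Then $\lambda_{x_{ij}}(c)=1$, and $\lambda_{y_i}(c)$ is the flip $R$ on $\ell^2(K/K_0)$. By Kesten's theorem, $\lambda_{z_i}(c)$ and $\lambda_\infty(c)$ have a common norm $\rho<1$.

Choose a continuous function $\psi$ on $[-1,1]$ that vanishes on $[-\rho,1]$ and has $\psi(-1)=2$. Put $b=\psi(c)$. Then $\lambda_{y_i}(b)=1-R$, and $\lambda_u(b)=0$ at all other units $u$. By (2.2), $b$ is singular and $b(y_i)=1$ for all $i$.

Let $f\in J_{\rm alg}$, written as in (2.1). The arrows over $z_i$ are isolated and each lies in exactly one $U_g$, so $f_g(z_i)=0$ for all $g$ and $i$. By continuity, $f_g(\infty)=0$ for all $g$. Therefore $|f(y_i)|\le\sum_g|f_g(y_i)|\to0$, and
$$\|b-f\|\ge\sup_i|b(y_i)-f(y_i)|\ge1.\qquad\square$$
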